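\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ue}{\underline e}
\newcommand{\ua}{\underline a}

\begin{document}
\title[Tropical mirror symmetry with higher ramification]{Tropical mirror symmetry for elliptic curves: higher ramification in positive characteristic}
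\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, Bringmann, Buchholz and Markwig matched simply branched covers of an elliptic curve, graph by graph, with Feynman integrals. We extend their theorem to covers of arbitrary degree in characteristic $p\ge5$ with ramification points of higher index. The Feynman rules are explicit and depend on $p$. For all indices below $p$ they count the covers of the Tate curve by Mumford curves. For indices at most $4$ they count all covers, and the generating function of Hurwitz numbers of the generic elliptic curve is quasimodular for $\Gamma_0(p)$. The bound $4$ is sharp: for every $p\ge11$ the tropical count misses covers with a point of index $5$. We also determine all genus zero pure-cycle Hurwitz numbers of the line with indices below $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a complex elliptic curve, mirror symmetry says that the generating function of simple Hurwitz numbers is a sum of integrals indexed by trivalent graphs \cite{Dij}. B\"ohm, Bringmann, Buchholz and Markwig showed that each integral separately counts tropical covers, even with one variable for each edge \cite[Theorem 2.20]{BBBM}. Goujard and M\"oller \cite{GM} and B\"ohm, Goldner and Markwig \cite{BGM} extended the graph expansion to higher ramification and to stationary descendants. The resulting series are quasimodular forms \cite{KZ,EO,GM,OP}.

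All of this takes place in characteristic zero. In characteristic $p$, Hurwitz numbers drop once the degree reaches $p$, and covers need not degenerate to admissible covers. Exact counts with higher ramification are scarce. The closest result we know is due to Bouw and Osserman \cite{BO}, who count the covers $\PP^1\to\PP^1$ of degree $p$ with four ramification points.

Our aim is to establish the following triangle in characteristic $p$, in all degrees, for covers with one ramification point of prescribed index over each branch point.
\[
\begin{tikzpicture}[<->]
\node (t) at (0,0) {labeled tropical covers};
\node (h) at (-3.6,2) {Hurwitz numbers};
\node (f) at (3.6,2) {Feynman integrals};
\draw (t) -- node[left=8pt] {Theorem \ref*{thm-corres}} (h);
\draw (t) -- node[right=8pt] {Theorem \ref*{thm-refined}} (f);
\draw[dashed] (h) -- node[above] {Theorem \ref*{thm-mirror}} (f);
\end{tikzpicture}
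\]
The propagator loses its Fourier modes divisible by $p$. The main point, however, is that the vertex at a point of index $e\ge3$ changes too. Its multiplicity is a three-point Hurwitz number in characteristic $p$, of unbounded degree. We compute it in closed form for vertices of genus zero and every $e<p$, and for all vertices with $e\le4$. This gives our main result, the Tropical Mirror Symmetry Theorem \ref{thm-refined}. For trivalent graphs and $p$ larger than the degree it reduces to \cite[Theorem 2.20]{BBBM}.

One would like the tropical count to see every cover as soon as all indices are below $p$. We prove that it sees every cover by a Mumford curve, and every cover whatsoever if the indices are at most $4$. We also prove that the general statement is false: it fails for the indices $(5,2,2)$ in each characteristic $p\ge11$. We do not determine the total Hurwitz numbers of the elliptic curve when some index exceeds $4$.

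Two consequences follow. First, each Feynman integral is quasimodular for $\Gamma_1(p)$, and for indices at most $4$ their sum is quasimodular for $\Gamma_0(p)$. Second, the same methods solve the counting problem of \cite{BO} for indices below $p$, in any degree and with any number of branch points (Corollary \ref{cor-line}).

Several ingredients come from earlier work. We lift tame covers by gluing, as in \cite{We1,ABBR}, and we use the level function of a differential \cite{BCGGM,TT}. Ruling out a degeneration by showing that a differential cannot be exact goes back at least to \cite[Lemma 2.8]{We2}. Over $\mathbb C$, the genus zero vertex is a count of differentials with given residues, treated in \cite{Su,GT,CP}. Our formula \eqref{eq-V0} is that of Chen and Prado \cite{CP} with equalities replaced by congruences, and the proof is different. The Fock space language for tropical covers is that of \cite{CJMR,BGM}.

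Sections \ref{sub-mirror} to \ref{sub-labeled} contain the definitions and statements. Section \ref{sub-prop} treats the propagator, and Sections \ref{sub-zero} and \ref{sub-one} compute the vertices. Quasimodularity is proved in Section \ref{sec-quasi}. The Appendix, which uses only the definitions, contains the proof of the Correspondence Theorem and the counterexample.

\section{Tropical Mirror Symmetry in characteristic $p$}

Throughout, $p\ge5$ is a prime and $\zeta=\exp(2\pi i/p)$. We fix $n\ge1$ and $\ue=(e_1,\dots,e_n)$ with $2\le e_i<p$. In a \emph{weighted number}, each isomorphism class counts with the reciprocal of its number of automorphisms.

\subsection{Hurwitz numbers and Feynman integrals}\label{sub-mirror}

\begin{definition}[Hurwitz numbers]
Let $\cE$ be an elliptic curve over an algebraically closed field of characteristic $p$, with distinct points $b_1,\dots,b_n$. A \emph{cover of type $\ue$} is a finite separable map $f:C\to\cE$ from a smooth connected curve with exactly $n$ ramification points $r_1,\dots,r_n$, where $r_i$ has index $e_i$ and $f(r_i)=b_i$. We let $N_{d,\ue}$ be the weighted number of such covers of degree $d$ for generic $(\cE,b_1,\dots,b_n)$, and set $F_{\ue}(q)=\sum_dN_{d,\ue}\,q^d$.
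\end{definition}

These covers are tame. They are therefore finite in number and deform uniquely with the target \cite[Expos\'e XIII]{SGA}. So the count for any $(\cE,b)$ is at most $N_{d,\ue}$, with equality if $j(\cE)\notin\overline\F_p$ and the $b_i$ are general.

On the mirror side we put $q=\exp(2\pi i\tau)$, which is the $q^2$ of \cite{BBBM}. We write $\wp$ for the Weierstra\ss{} function of $\Z+\tau\Z$.

\begin{definition}[The propagator]
We set
\[
P(z,q)=\frac1{(2\pi i)^2}\Big(\wp(z)-\frac1p\sum_{a\in\F_p}\wp\big(z+\tfrac ap\big)\Big),\qquad P^{\rm loop}(z,q)=P(z,q)-P(z,0).
\]
\end{definition}

\begin{definition}[Feynman graphs]
A \emph{Feynman graph} of type $\ue$ is a connected graph $\Gamma$, possibly with loops, with vertices $x_1,\dots,x_n$. The vertex $x_i$ has a genus $h_i\ge0$ and valence $e_i+1-2h_i\ge2$. Automorphisms fix the vertices and permute half-edges. We label the edges $q_1,\dots,q_r$ and orient them from the smaller to the larger vertex, loops arbitrarily. We call $\Gamma$ \emph{regular} if for each $i$ we have $h_i=0$ or $e_i\le4$.
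\end{definition}

\begin{definition}[Vertex factors]
Given $w\in\Z^{e+1}$, call $\sigma\in S_{e+1}$ \emph{resonant} if the sum of the $w_j$ over each cycle of $\sigma$ is divisible by $p$. With $c(\sigma)$ the number of cycles, set
\begin{equation}\label{eq-V0}
V_0(w)=-\frac1{e^2}\sum_{\sigma\text{ resonant}}(-e)^{c(\sigma)}.
\end{equation}
For $w\in\Z$ let $\bar w\in\{0,\dots,p-1\}$ be its residue, and let $\beta(w)=\big(w^2+\bar w(p-\bar w)\big)/2p$. Set
\begin{equation}\label{eq-V1}
V_1(w_1,w_2)=\frac{w_1^2+2}6-\beta(w_1),\qquad
V_1(w_1,w_2,w_3)=\frac52+\sum_{j=1}^3\Big(\frac{w_j^2}4-2\beta(w_j)\Big).
\end{equation}
\end{definition}

Each vertex factor is a polynomial in the $w_j$ and the $\zeta^{w_j}$.

\begin{definition}[Feynman integrals]
Let $\Gamma$ be regular, and attach a variable $u_j$ to each half-edge $j$. Let $D_i$ be the operator obtained from the factor $V_{h_i}$ of the vertex $x_i$ by replacing $w_j$ with $\frac1{2\pi i}\partial/\partial u_j$ and $\zeta^{w_j}$ with the shift $u_j\mapsto u_j+\frac1p$. If $q_k$ has initial half-edge $j$ and final half-edge $j'$, put $P_k=P(u_j-u_{j'},q_k)$, with $P^{\rm loop}$ in place of $P$ for a loop. Choose small real numbers $y_1>\dots>y_n$ and define
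\[
I_\Gamma(q_1,\dots,q_r)=\int\Big(D_1\cdots D_n\prod_{k=1}^rP_k\Big)\,dz_1\cdots dz_n .
\]
Here we put $u_j=z_m$ for all half-edges $j$ at $x_m$ after applying the operators, and $z_m$ runs from $iy_m$ to $iy_m+1$. We write $I_\Gamma(q)=I_\Gamma(q,\dots,q)$.
\end{definition}

\begin{theorem}[Mirror Symmetry in characteristic $p$]\label{thm-mirror}
If all $e_i\le4$, then
\[
F_{\ue}(q)=\sum_\Gamma\frac{I_\Gamma(q)}{|\Aut(\Gamma)|},
\]
where $\Gamma$ runs over the Feynman graphs of type $\ue$.
\end{theorem}

\subsection{Tropical covers and Hurwitz numbers}

Let $E=\R/\Z$, and fix $0<t_1<\dots<t_n<1$.

\begin{definition}[Tropical covers]
A \emph{tropical cover} of type $\ue$ is a metrized Feynman graph with a continuous map $\pi$ to $E$. We require that $\pi(x_i)=t_i$, that $\pi$ has a nonzero integer slope on each edge, and that the outgoing slopes at each vertex add up to zero. The \emph{weight} of an edge is the absolute value of its slope.
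\end{definition}

\begin{definition}[Multiplicities]
Let $w_1,\dots,w_s$ be integers prime to $p$ with sum zero, and let $e=2h-1+s$. Consider curves of genus $h$ over $\overline\F_p$ with distinct labeled points $y_1,\dots,y_s$ and a function $u$ with divisor $\sum w_jy_j$, whose only other ramification is one point of index $e$ over $1$. The \emph{local Hurwitz number} $H_h(w)$ is their weighted number. We put $H_h(w)=0$ if $p$ divides some $w_j$. For a tropical cover with slope $w_k$ on $q_k$ and outgoing slopes $w(x_i)$ at $x_i$, set
\[
m(\pi)=\prod_{k=1}^r|w_k|\prod_{i=1}^nH_{h_i}(w(x_i)),\qquad\mult(\pi)=\frac{m(\pi)}{|\Aut(\pi)|}.
\]
Let $N^{\trop}_{d,\ue}$ be the sum of $\mult(\pi)$ over the tropical covers of degree $d$.
\end{definition}

Let $K$ be a complete algebraically closed field of characteristic $p$ with value group $\R$. Let $\cE=\mathbb G_m/Q^\Z$ be a Tate curve over $K$, with $\val Q=1$. The valuation induces $\trop:\cE^{\rm an}\to E$, and we take any $b_i$ with $\trop(b_i)=t_i$.

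For a cover $f$ of type $\ue$, let $\Sigma\subset C^{\rm an}$ be the skeleton of the stable model of $(C,r_1,\dots,r_n)$. Its vertices carry the genera of the corresponding components and the markings $r_i$. The \emph{tropicalization} of $f$ is the restriction of $\trop\circ f$ to $\Sigma$, where the vertex carrying $r_i$ is called $x_i$. A priori $\Sigma$ need not be a Feynman graph. The curve $C$ is a \emph{Mumford curve} if all vertices of $\Sigma$ have genus zero.

\begin{theorem}[Correspondence Theorem]\label{thm-corres}\leavevmode
\begin{enumerate}
\item For every tropical cover $\pi$, the weighted number of covers of $\cE$ with tropicalization $\pi$ is $\mult(\pi)$.
\item If $C$ is a Mumford curve, or if all $e_i\le4$, then the tropicalization of $f$ is a tropical cover. In particular $N_{d,\ue}=N^{\trop}_{d,\ue}$ if all $e_i\le4$.
\item If $p\ge11$ and $\ue=(5,2,2)$, then $N_{2p,\ue}>N^{\trop}_{2p,\ue}$.
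\end{enumerate}
Parts (1) and (2) also hold for covers of $\PP^1$ that have, in addition, labeled zeros and poles of given orders prime to $p$. In that case $E$ is replaced by $\R$, and the graphs have labeled ends whose slopes are these orders.
\end{theorem}

The proof is given in the Appendix.

\subsection{Labeled tropical covers}\label{sub-labeled}

\begin{definition}[Labeled covers]
A \emph{labeled tropical cover} with source $\Gamma$ is a tropical cover together with an identification of its graph with $\Gamma$. Its \emph{branch type} $\ua$ is given by $a_k=|w_k|\cdot\#(\pi^{-1}(0)\cap q_k)$. Let $N^{\trop}_{\ua,\Gamma}$ be the sum of $m(\pi)$ over the labeled tropical covers of branch type $\ua$. Let $N_{\ua,\Gamma}$ be the weighted number of covers of the Tate curve together with such a labeling of their tropicalization.
\end{definition}

\begin{theorem}[Tropical Mirror Symmetry in characteristic $p$]\label{thm-refined}
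For every regular Feynman graph $\Gamma$,
\[
\sum_{\ua}N_{\ua,\Gamma}\,q_1^{a_1}\cdots q_r^{a_r}=\sum_{\ua}N^{\trop}_{\ua,\Gamma}\,q_1^{a_1}\cdots q_r^{a_r}=I_\Gamma(q_1,\dots,q_r).
\]
\end{theorem}

The main step is the following evaluation, proved in Sections \ref{sub-zero} and \ref{sub-one}.

\begin{theorem}[The vertices]\label{thm-vertex}
Let $w_1,\dots,w_s$ be prime to $p$ with sum zero. Then $H_0(w)=V_0(w)$ for $3\le s\le p$, and $H_1(w)=V_1(w)$ for $s=2,3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-mirror} using Theorem \ref{thm-refined}]
If all $e_i\le4$, every Feynman graph is regular. A tropical cover with source $\Gamma$ has $|\Aut(\Gamma)|/|\Aut(\pi)|$ labelings, and its degree is $\sum a_k$. So the coefficient of $q^d$ in $\sum_\Gamma I_\Gamma(q)/|\Aut(\Gamma)|$ is $N^{\trop}_{d,\ue}$. Now apply Theorem \ref{thm-corres}(2).
\end{proof}

For arbitrary $e_i<p$, the same argument shows that the sum over the graphs with all $h_i=0$ counts the covers of the Tate curve by Mumford curves.

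\subsection{The propagator}\label{sub-prop}

By \cite[Theorem 2.22]{BBBM}, the function $\wp(z)/(2\pi i)^2$ equals $\sum_{w\ne0}wx^w/(1-q^w)$ up to a term independent of $z$, where $x=\exp(2\pi iz)$ and $|q|<|x|<1$. Averaging over the shifts by $a/p$ keeps the modes divisible by $p$. Hence
\begin{equation}\label{eq-P}
P(z,q)=\sum_{p\nmid w}\frac{w}{1-q^w}\,x^w,\qquad P^{\rm loop}(z,q)=\sum_{p\nmid w}\frac{|w|q^{|w|}}{1-q^{|w|}}\,x^w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-refined} using Theorem \ref{thm-vertex}]
The first equality is Theorem \ref{thm-corres}(1). For the second we use the bijection of \cite[Theorem 2.30]{BBBM}. Insert \eqref{eq-P} and choose a mode $w_k$ for each edge. The operator $D_i$ multiplies the resulting term by $V_{h_i}(w(x_i))$. Integration keeps exactly the terms that are balanced at every vertex, and for these $V_{h_i}=H_{h_i}$.

A labeled tropical cover with slopes $w_k$ is determined by the numbers $l_k=\#(\pi^{-1}(0)\cap q_k)$. If $q_k$ is not a loop and $w_k>0$, every $l_k\ge0$ is possible. Otherwise every $l_k\ge1$ is possible. In each case the sum of $|w_k|q_k^{|w_k|l_k}$ over $l_k$ is the coefficient in \eqref{eq-P}.
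\end{proof}

\subsection{Vertices of genus zero}\label{sub-zero}

For a symmetric function $c$ of $s$ integers, put
\[
(\delta c)(w_0,\dots,w_s)=\sum_{i<j}(w_i+w_j)\,c(w_i+w_j,w_{\widehat{ij}}),
\]
where $w_{\widehat{ij}}$ is the tuple with the entries $i$ and $j$ omitted.

\begin{lemma}\label{lem-relation}
Let $3\le s\le p$. If $w_0,\dots,w_s$ are prime to $p$ with sum zero, then $(\delta H_0)(w)=0$.
\end{lemma}

\begin{proof}
Count the genus zero covers of $\PP^1$ with labeled zeros and poles of orders $w_j$, a point of index $s-1$ over $b$, and a point of index $2$ over $b'$. General pairs $(b,b')$ occur both with $\val b<\val b'$ and with $\val b>\val b'$. By Theorem \ref{thm-corres}, the two tropical counts agree.

Each tropical cover has a trivalent vertex carrying two ends $i,j$, joined to the other vertex by an edge of weight $|w_i+w_j|$. The sign of $w_i+w_j$ decides to which count it belongs. If $p\nmid w_i+w_j$, the trivalent vertex has $H_0=1$, because $u$ must be a multiple of $z^{w_i}(1-z)^{w_j}$. So the difference of the two counts is $\pm(\delta H_0)(w)$.
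\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vertex} in genus zero]
Let $e=s-1$, and place the ramification point at $\infty$. As $e<p$, the number $H_0(w)$ counts the tuples of distinct points $y_j\in\mathbb A^1$, up to affine maps, for which $\sum w_j\,dz/(z-y_j)$ vanishes to order $e-1$ at $\infty$. It therefore depends only on $w$ modulo $p$. We view $H_0$ as a function on $\F_p^s$ that vanishes unless the entries are nonzero with sum zero.

For $w\in\F_p^{s+1}$ put $T_i=\sum_{j\ne i}H_0(w_i+w_j,w_{\widehat{ij}})$. We claim that
\begin{equation}\label{eq-T}
T_i-e\cdot\mathbf 1_{w_i=0}\cdot H_0(w_{\widehat i})\quad\text{does not depend on }i.
\end{equation}
All terms vanish if $\sum w_i\ne0$ or if two entries are zero. If only $w_0$ is zero, then $T_0=sH_0(w_{\widehat0})$ and $T_i=H_0(w_{\widehat0})$ for $i>0$, as required. If no entry is zero, Lemma \ref{lem-relation} gives $\sum w_iT_i=0$ for every integer lift with sum zero. Changing the lift by $p$ in position $i$ and by $-p$ in position $j$ gives $T_i=T_j$.

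Write $H_0(w)=\sum_{a\in\F_p^s}\widehat H(a)\zeta^{a\cdot w}$. For $a\in\F_p^{s+1}$ let $\nu_i=\#\{j\ne i:a_j=a_i\}$. Taking the coefficient of $\zeta^{a\cdot w}$ in \eqref{eq-T} shows that $(\nu_i-e/p)\widehat H(a_{\widehat i})$ does not depend on $i$.

For a tuple $a$ of any length, let $\Pi(a)$ be the sum of $(-e/p)^{c(\sigma)}$ over the permutations $\sigma$ that fix $a$. Removing $i$ from its cycle gives $\Pi(a)=(\nu_i-e/p)\Pi(a_{\widehat i})$. In particular $\Pi$ never vanishes. It follows that $\widehat H/\Pi$ is unchanged when one entry is replaced by another value, so it is a constant $\kappa$. Summing $\zeta^{a\cdot w}$ over the $a$ fixed by $\sigma$ gives $p^{c(\sigma)}$ if $\sigma$ is resonant, and zero otherwise. Thus
\[
H_0(w)=\kappa\sum_{\sigma\text{ resonant}}(-e)^{c(\sigma)}.
\]
For $w=(1,\dots,1,-e)$ the only cover is $1-z^e$, so $H_0(w)=e!/e$. Here only the $e!$ long cycles are resonant. Hence $\kappa=-1/e^2$.
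\end{proof}

Together with Theorem \ref{thm-corres} this gives the following.

\begin{corollary}\label{cor-line}
Consider the covers $\PP^1\to\PP^1$ in characteristic $p$ with labeled zeros and poles of given orders prime to $p$, whose other ramification consists of one point of index $e_i<p$ over each of $n$ general points. Their number is
\[
\sum_\pi\ \prod_{\text{\rm bounded edges}}|w_k|\ \prod_{i=1}^nV_0(w(x_i)),
\]
summed over the genus zero tropical covers of $\R$ of type $\ue$ that have the given ends and all weights prime to $p$.
\end{corollary}

Taking $d$ simple zeros and $d$ simple poles and dividing by $d!^2$ gives the weighted pure-cycle Hurwitz number of type $(d;e_1,\dots,e_n)$. The case $d=p$, $n=4$ is the one computed in \cite[Theorem 1.1]{BO}.

\subsection{Vertices of genus one}\label{sub-one}

Let $\cF$ be the polynomial ring in variables $\alpha_{-w}$ with $w>0$ and $p\nmid w$, and let $\alpha_w=w\,\partial/\partial\alpha_{-w}$. For a symmetric function $c$ put
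\[
\langle c\rangle_{s,k}=\frac1{s!}\sum_{w_1+\dots+w_s=k}c(w)\,{:}\alpha_{w_1}\cdots\alpha_{w_s}{:}\,,\qquad\langle c\rangle_s=\langle c\rangle_{s,0},
\]
where the colons move the derivatives to the right. In this subsection the subscripts $j,k$ of operators always lie in $p\Z$. Let $L_k=\langle1\rangle_{2,k}$ and $W_k=\langle1\rangle_{3,k}$, and define
\begin{align*}
Q_3&=\langle2\rangle_4+\big\langle\tfrac1{12}(4+\textstyle\sum w_i^2)\big\rangle_2,&
A&=\tfrac12L_0^2+\sum_{j>0}L_{-j}L_j,\\
Q_4&=\langle6\rangle_5+\big\langle\tfrac14(10+\textstyle\sum w_i^2)\big\rangle_3,&
B&=L_0W_0+\sum_{j>0}(L_{-j}W_j+W_{-j}L_j).
\end{align*}
The operator $A$ is essentially the quantum KdV Hamiltonian of \cite{BLZ}.

\begin{lemma}\label{lem-commute}
The operators $Q_3-A$ and $Q_4-2B$ commute with $W_0$.
\end{lemma}

\begin{proof}
A tilde denotes the same operator on the larger Fock space in which all modes $w\ne0$ are allowed. There Wick's theorem gives
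\[
[\widetilde{\langle c\rangle}_{s,k},\widetilde W_0]=\widetilde{\langle\delta c\rangle}_{s+1,k}+\widetilde{\langle c'\rangle}_{s-1,k},\qquad
c'=\sum_i\frac{\operatorname{sgn}w_i}2\sum_{\substack{a+b=w_i\\ab>0}}ab\,c(a,b,w_{\widehat i}).
\]
For $c=1$ we have $\delta c=sk$ and $c'=\frac1{12}(\sum w_i^3-k)$. For $k=0$ we have $\delta(\sum w_i^2)=-2\sum w_i^3$, and $c'=0$ if $s=3$ and $c$ is even. Hence $\widetilde Q_3$ and $\widetilde Q_4$ commute with $\widetilde W_0$. Moreover
\begin{equation}\label{eq-WW}
2[\widetilde W_k,\widetilde W_0]=k\widetilde U_k+y(k)\widetilde L_k,\qquad
U_k=\langle6\rangle_{4,k}+\big\langle\tfrac14(10+k^2+w_1^2+w_2^2)\big\rangle_{2,k},
\end{equation}
with an odd function $y$.

Now expand a normally ordered operator in the modes divisible by $p$, as $\widetilde X=X+\sum_{j\ne0}\alpha_jX_{(-j)}+\cdots$. On $\cF$ the operator $\widetilde W_0$ acts as $W_0+\sum_{j>0}\alpha_{-j}L_j$. So restricting $[\widetilde X,\widetilde W_0]$ to $\cF$ and projecting back to $\cF$ gives
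\begin{equation}\label{eq-compress}
[X,W_0]+\sum_{j>0}j\,(X_{(-j)}L_j-L_{-j}X_{(j)}).
\end{equation}
For a family of operators $Y_j$ write $\Lambda(Y_j)=\sum_{j>0}(L_{-j}Y_j+Y_{-j}L_j)$. Applying \eqref{eq-compress} to $\widetilde Q_3$ and $\widetilde Q_4$ yields
\[
[Q_3,W_0]=\Lambda(2jW_j),\qquad[Q_4,W_0]=\Lambda(jU_j).
\]
On $\cF$ we have $[L_j,W_0]=2jW_j$, since the mode $\alpha_j$ is absent. Therefore
\[
[A,W_0]=\Lambda(2jW_j),\qquad[B,W_0]=\Lambda([W_j,W_0]).
\]
This settles $Q_3-A$.

Applying \eqref{eq-compress} to \eqref{eq-WW} gives
\[
2[W_k,W_0]=kU_k+y(k)L_k-2Y_k,\qquad Y_k=\sum_{j>0}j\,(L_{k-j}L_j-L_{-j}L_{k+j}).
\]
We have $\Lambda(y(j)L_j)=0$ for every odd function $y$, so it remains to show $\Lambda(Y_j)=0$. Let $k>0$. Then $Y_k=\sum_{j>0}\min(j,k)L_{k-j}L_j$. The commutator $[L_k,L_j]$ is $(k-j)L_{k+j}$, plus a scalar if $k+j=0$. So, modulo multiples of $L_k$,
\[
[L_k,A]\equiv\sum_{0\le j\le k}(k+j)L_{k-j}L_j+3k\sum_{j>k}L_{k-j}L_j\equiv3Y_k,
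\]
where the last step pairs $j$ with $k-j$. Taking adjoints, with $\alpha_w^*=\alpha_{-w}$, we find that $3Y_k-[L_k,A]$ is $L_k$ times an odd function of $k$. Hence $3\Lambda(Y_j)=\Lambda([L_j,A])=[A-\frac12L_0^2,A]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vertex} in genus one]
For $e=3,4$ let $K_e=\langle H_0\rangle_{e+1}+\langle H_1\rangle_{e-1}$. By Wick's theorem, the terms of $K_eW_0$ with at least one contraction count the tropical covers of $\R$ with one vertex of index $e$ and one of index $2$, in a fixed order. Those of $W_0K_e$ count the opposite order. As in Lemma \ref{lem-relation}, Theorem \ref{thm-corres} shows that the counts agree. So $[K_e,W_0]=0$.

Next we bring $A$ and $B$ into normal order. Let $\rho(w)$ be the number of ways to split the entries of $w$ into two blocks with sums divisible by $p$. Only single contractions occur, and
\[
\frac{|w|}2+\sum_{0<j<|w|,\ p\mid j}(|w|-j)=\beta(w).
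\]
This gives $A=\langle\rho\rangle_4+\langle\beta(w_1)\rangle_2$ and $B=\langle\rho\rangle_5+\langle\sum\beta(w_i)\rangle_3$. By \eqref{eq-V0}, $V_0=2-\rho$ for $e=3$ and $V_0=6-2\rho$ for $e=4$. So the operators of Lemma \ref{lem-commute} are $\langle V_0\rangle_{e+1}+\langle V_1\rangle_{e-1}$.

Since $H_0=V_0$, the operator $\langle c\rangle_{e-1}$ with $c=H_1-V_1$ commutes with $W_0$. Extend $c$ by zero to tuples with an entry divisible by $p$. The part of highest order of the commutator gives $\delta c=0$ on all tuples prime to $p$ with sum zero. We show $c(w)=0$ by induction on $d=\max|w_i|$, which is prime to $p$.

Let $e=3$. For $d=1$ both $H_1$ and $V_1$ vanish. For $d>1$ write $d=a+b$ with $a,b>0$ prime to $p$, and evaluate $\delta c$ at $(a,b,-d)$. This gives $d\,c(d,-d)=0$.

Let $e=4$. For $d=2$ both $H_1$ and $V_1$ vanish. Let $d>2$, and take two such splittings $d=a+b=a'+b'$. Evaluating $\delta c$ at $(a,b,-a',-b')$ gives $c(d,-a',-b')=c(a,b,-d)$. So $c$ has a single value $c_d$ on the tuples prime to $p$ with maximum $d$. Now evaluate $\delta c$ at $(1,1,d-2,-d)$, or at $(1,2,d-3,-d)$ if $p\mid d-2$. The result is a positive multiple of $c_d$, so $c_d=0$.
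\end{proof}

\section{Quasimodularity}\label{sec-quasi}

For $w>0$ prime to $p$ put $n_w=wq^w/(1-q^w)$. All sums over $n_w$ below are over such $w$.

\begin{example}\label{ex-three}
For $\ue=(3)$ there are two graphs: a genus zero vertex with two loops, and a genus one vertex with one loop. Theorem \ref{thm-mirror} gives
\[
F_{(3)}(q)=\frac12\sum_{w\not\equiv\pm w'\ (p)}n_wn_{w'}+\sum_w\Big(\frac{w^2+2}6-\beta(w)\Big)n_w .
\]
For $p\ge7$ this begins with $3q^3+9q^4+27q^5+45q^6$, as in characteristic zero. For $p=5$ it begins with $3q^3+9q^4+7q^5+30q^6$.
\end{example}

\begin{theorem}\label{thm-quasi}
For every regular Feynman graph, $I_\Gamma(q)$ is a quasimodular form for $\Gamma_1(p)$ of mixed weight at most $\sum(e_i+1)$. If all $e_i\le4$, then $F_{\ue}(q)$ is quasimodular for $\Gamma_0(p)$.
\end{theorem}

\begin{proof}
We use the residue method of \cite{GM,OP}. Let $\partial=\frac1{2\pi i}\frac d{dz}$ and $J=\partial\log\theta$, where $\theta$ is the odd theta function. Then $J$ is odd and $1$-periodic, and $J(z+\tau)=J(z)-1$. The coefficient $J_{m,a}$ of $(2\pi iz)^m$ in $J(z+\frac ap)$ is, for $m\ge0$, a quasimodular Eisenstein series of weight $m+1$ for $\Gamma_1(p)$. The diamond operators act on these series by rescaling $a\in\F_p$.

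Let $\mathcal R_n$ be the ring generated by the $J_{m,a}$ and the functions $\partial^mJ(z_i-z_j+\frac ap)$ with $i\ne j$. Filter it by giving these generators weight $m+1$. The propagator is a linear combination of the $\partial J(z+\frac ap)$. So the integrand of $I_\Gamma(q)$ lies in $\mathcal R_n$ and has weight at most $2r+2\sum h_i=\sum(e_i+1)$.

Let $n\ge2$. Every $\Phi\in\mathcal R_n$ is a polynomial in $J(z_n-z_1)$ whose coefficients are elliptic in $z_n$. Using Bernoulli polynomials, we find $\Psi\in\mathcal R_n$ of weight at most one higher with $\Psi(z_n+\tau)-\Psi(z_n)=\Phi$. Then $\int\Phi\,dz_n$ is $-2\pi i$ times the sum of the residues of $\Psi$ at the points $z_j+\frac ap$, $j<n$. These residues lie in $\mathcal R_{n-1}$, and taking them lowers the weight by one. The first claim follows by induction. Carried out on polynomials in the generators, this procedure commutes with rescaling all $a$ by an element of $\F_p^*$.

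For the second claim, put $S=\sum n_w$ and, for $p\nmid w$,
\[
G(w)=\frac{\bar w(p-\bar w)}{2p}+\sum_{w'\equiv\pm w}n_{w'}=\frac p{12}+\frac1{p(2\pi i)^2}\sum_{a\ne0}\zeta^{aw}\wp\big(\tfrac ap\big).
\]
The second equality follows from the Fourier expansion of $\wp$. Let $n\ge2$. By balancing, a vertex of a contributing graph has at most one loop, and if it has one, then it has genus zero and index $3$ or $4$. Combine such a vertex with the genus one vertex obtained by deleting the loop, which halves $|\Aut(\Gamma)|$. Summing over the weight of the loop gives the combined factors
\[
\frac{w_1^2+2}6-\frac{w_1^2}{2p}+S-G(w_1),\qquad
\frac52+4S+\sum_{j=1}^3\Big(\frac{w_j^2}4-\frac{w_j^2}p-2G(w_j)\Big).
\]
These factors, the factors $V_0$ and the propagator are all invariant under rescaling $a$. So $F_{\ue}$ is fixed by the diamond operators. For $n=1$ only $\ue=(3)$ contributes, and Example \ref{ex-three} shows that, up to a constant,
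\[
F_{(3)}=\frac{S^2}2+\frac S3+\frac{p-3}{6p}\sum_ww^2n_w-\frac14\sum_{w=1}^{p-1}G(w)^2 .
\]
This is invariant as well.
\end{proof}

\section{Appendix: Correspondence theorem}

We treat the Tate curve. The arguments for $\PP^1$ are the same, with the zeros and poles as additional marked points.

\subsection{Cutting and gluing}

Call a cover \emph{Kummer at} $t\in E$ if, over the annulus lying above some interval around $t$, it is a disjoint union of covers $y\mapsto y^w$ with $p\nmid w$. Call it \emph{good} if it is Kummer at some point of each arc of $E\setminus\{t_1,\dots,t_n\}$.

\begin{lemma}\label{lem-glue}
A good cover is Kummer at every $t\ne t_1,\dots,t_n$, and its tropicalization is a tropical cover. The weighted number of good covers with tropicalization $\pi$ is $\mult(\pi)$.
\end{lemma}

\begin{proof}
Cut $E$ at one Kummer point of each arc. We obtain covers of $n$ overlapping annuli, each containing one $b_i$, which we rescale to $1$. Extend each of them by Kummer covers of discs around $0$ and $\infty$. By rigid GAGA the result is an algebraic tame cover of $\PP^1$ branched over $0,1,\infty$. It is therefore defined over $\overline\F_p$ \cite[Expos\'e XIII]{SGA}. One component is of the kind counted by a local Hurwitz number, and the others are of the form $y\mapsto y^w$. Such a constant cover is Kummer wherever $\val x\ne0$, and the skeleton of each component is a star. This proves the first assertion.

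We may therefore use the same cut points for all good covers. Conversely, any collection of such pieces can be glued, and the result is algebraic. Fix an identification of the tropicalization with $\pi$. The piece at $x_i$ contributes $H_{h_i}(w(x_i))$. An edge of weight $w$ that passes $l\ge1$ times over cut points can be glued in $w^l$ ways, and it contains $l-1$ pieces $y\mapsto y^w$ with $w$ automorphisms each. So it contributes $w$. Forgetting the identification divides the count by $|\Aut(\pi)|$.
\end{proof}

\subsection{The level function}

Let $f$ be any cover of type $\ue$, and let $\eta=f^*(dx/x)$. Its zeros are the $r_i$, with orders $e_i-1$. We use the structure theory of analytic curves \cite{ABBR}. The map $\trop\circ f$ factors through the retraction to $\Sigma$, and on $\Sigma$ it is balanced and linear on edges. On the annulus of an edge of slope $w$, with coordinate $y$, we have
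\[
f=c\,y^w(1+g_+)(1+g_-),
\]
where $g_+$ involves only positive powers of $y$, $g_-$ only negative ones, and $|g_\pm|<1$. Hence $\eta=(w+g)\,dy/y$, where $|g|<1$ and $g$ has no constant term.

The function $w+g$ has no zeros, so one monomial dominates it. Its valuation defines a continuous function $\ell\ge0$ on $\Sigma$, the \emph{level function} (see \cite{TT}; we use the additive convention). There are two cases.
\begin{itemize}
\item If $p\nmid w$, then $\ell=0$ on the edge. Extracting a $w$-th root shows that $f=y^w$ in a new coordinate.
\item If $p\mid w$, including $w=0$, then $\ell$ is positive inside the edge and has a nonzero integer slope. The residue of $\eta$ along the annulus is zero.
\end{itemize}

At a vertex $v$, rescale $\eta$ by a constant of valuation $-\ell(v)$ and reduce. This gives a nonzero differential $\eta_v$ on the normalized component. It has order $m-1$ at a node in whose direction $\ell$ has slope $m$, and order $e_i-1$ at $r_i$. It has no other zeros or poles. Let $S\subset\Sigma$ be a connected closed subgraph, possibly after subdivision, and let $g(S)$ be its first Betti number plus the genera of its vertices. Adding the degrees of the $\eta_v$ gives
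\begin{equation}\label{eq-degree}
\sum_{r_i\text{ on }S}(e_i-1)=2g(S)-2+\sum_{\text{directions leaving }S}(1-m).
\end{equation}

\begin{lemma}\label{lem-max}
The function $\ell$ has no positive local maximum at a vertex of genus zero.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. It carries at most one $r_i$, because the $t_i$ are distinct. By stability it has valence $s\ge2$. The outgoing slopes of $\ell$ are $-m_1,\dots,-m_s$ with $m_j\ge1$. By \eqref{eq-degree}, $v$ does carry some $r_i$, and $\sum m_j=e_i+1-s<e_i<p$.

The form $\eta_v$ on $\PP^1$ has poles of orders $m_j+1$ and no residues. So it has a primitive of degree $\sum m_j$, which we may choose to vanish at $r_i$. As $e_i<p$, this primitive vanishes there to order $e_i$, which exceeds its degree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-corres}(1) and (2)]
If every edge of nonzero slope has weight prime to $p$, then $f$ is Kummer away from the images of the vertices, so it is good.

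(1) By Lemma \ref{lem-glue} it suffices to show that $f$ is good if $\Sigma$ is a Feynman graph. Suppose $\ell$ has a positive maximum, at a vertex $x_i$ of valence $s$. Then \eqref{eq-degree} gives $e_i-1\ge2h_i-2+2s$, whereas $e_i-1=2h_i-2+s$. So $\ell=0$, and $f$ is good.

(2) Suppose that some edge has nonzero slope divisible by $p$. Let $M>0$ be the maximum of $\ell$ on the closed edges of nonzero slope. It is attained at a vertex $v$ of such an edge. Let $S$ be the connected component of $\{\ell\ge M\}$ containing $v$.

The set $S$ meets the edges of nonzero slope only in vertices. So it maps to a single point of $E$, and it carries at most one $r_i$. Every direction leaving $S$ has $m\le-1$. By balancing at $v$ there are at least two such directions. If all $e_i\le4$, then \eqref{eq-degree} gives $3\ge2g(S)+2$, so $g(S)=0$.

Under either hypothesis, then, all vertices of $S$ have genus zero. The maximum of $\ell$ on $S$ contradicts Lemma \ref{lem-max}. Hence $f$ is good, and Lemma \ref{lem-glue} applies. Finally, the Tate curve has transcendental $j$-invariant, and the tuples $b$ with $\trop(b_i)=t_i$ are Zariski dense. This gives the statement on $N_{d,\ue}$.
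\end{proof}

\subsection{A point of index five}

For $e_i=5$, equation \eqref{eq-degree} allows a maximum of $\ell$ at a vertex of genus one. We show that this happens.

\begin{proposition}\label{prop-five}
Let $p\ge11$. There is a function $u$ on a curve of genus one over $K$ with zeros of orders $2p-2,1,1$, poles of orders $2p-2,2$, and exactly two further ramification points $O$ and $r$, of indices $5$ and $2$. Moreover $|u(r)|<|u(O)|$, and $u$ is not Kummer at any point between $\val u(O)$ and $\val u(r)$.
\end{proposition}

\begin{proof}
Let $k=\overline\F_p$. We use the relative Cartier operator $\cC$, which is linear over the base. Over $k$ its kernel consists of the exact forms. Logarithmic forms satisfy $\cC\eta=\eta^{(p)}$. If $\eta$ has simple poles with residues in $\F_p$, then $\cC\eta-\eta^{(p)}$ is regular.

\emph{Step 1: the special fiber.} Let $X_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$, with origin $O$ at infinity. Put $\omega=dx/y$, $P_1=(0,0)$ and $P_2=(1,0)$. The form $\eta_\lambda=\omega/(x(x-1))$ has divisor $4O-2P_1-2P_2$ and no residues. With $m=(p-1)/2$ we have $\eta_\lambda=y^{-p}(x^2-x)^{m-1}(x-\lambda)^m\,dx$. Taking the coefficient of $x^{p-1}$ gives $\cC\eta_\lambda=\pm T(\lambda)\,\omega^{(p)}$, where
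\[
T(\lambda)=\sum_{i=0}^{m-2}\binom{m-1}{i+1}\binom mi\lambda^i=(m-1)\,{}_2F_1(2-m,-m;2;\lambda).
\]
This polynomial has degree $m-2\ge3$. The values $T(0)=m-1$ and $T(1)=\binom{2m-1}{m-2}$ are nonzero in $k$. Since $\deg T<p$, the hypergeometric equation shows that all roots are simple. Choose a root $\lambda_0\ne\frac12$.

In a local coordinate $z$ with $\omega=dz$ at the point, the leading terms of $\eta_{\lambda_0}$ at $P_1$ and $P_2$ are $c_j\,dz/z^2$, with $c_1=-4/\lambda_0$ and $c_2=4/(1-\lambda_0)$. Thus $c_1+c_2\ne0$. Put $\mu_0=-c_2/2c_1$, so that $\mu_0\ne0,\frac12$.

The curve $X_{\lambda_0}$ is ordinary. Indeed, write $\eta_{\lambda_0}=d\varphi$. Locally, up to $p$-th powers, $\varphi$ is regular except for the terms $-c_j/z$ at $P_j$. If $\omega$ were exact, $p$-th powers would not contribute to the residues of $\varphi\omega$, and the residue theorem would give $c_1+c_2=0$.

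\emph{Step 2: a family of logarithmic forms.} We work on $X_\lambda$ over the ring $k[[\rho,\sigma,\lambda-\lambda_0,\mu-\mu_0,s_1,s_2]]$. An odd parameter $z$ at $O$, normalized as above, identifies the maximal ideal with points of the formal group. Write $\oplus$ for the group law. Put $a=\rho\sigma$, $b=\rho\sigma^2$ and $R_j=P_j\oplus s_j$, and consider the divisor
\[
D=(2p-2)[R_1]+[R_1\oplus a]+[R_1\oplus(b-a)]-(2p-2)[R_2]-2[R_2\oplus\mu b].
\]
Let $Z(R,t)$ be the form that vanishes at $O$ and has simple poles with residues $-1$ at $R$ and $1$ at $R\oplus t$. Away from $P_1$ and $P_2$ it expands as $\sum_{i\ge1}t^iZ_i(R)$. Here $Z_1(R)$ has the single pole $dz/z^2$ at $R$, and $Z_1(R\oplus t)\equiv Z_1(R)+2tZ_2(R)$ modulo $t^2$. The form
\[
\eta=Z(R_1,a)+Z(R_1,b-a)-2Z(R_2,\mu b)
\]
has residues given by $D$ modulo $p$. Since $a^2=\rho b$, it is divisible by $b$, and $\eta'=\eta/b$ satisfies
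\begin{equation}\label{eq-eta}
\eta'\equiv Z_1(R_1)+2\rho Z_2(R_1)-2\mu Z_1(R_2)\pmod{\rho\sigma}.
\end{equation}
We impose four equations. Three say that $\eta'$ vanishes to order $4$ at $O$. The fourth says that the regular form $\cC\eta'-b^{p-1}(\eta')^{(p)}$ vanishes. They hold at the closed point, where $\eta'=\eta_{\lambda_0}/c_1$.

Their Jacobian with respect to $(\lambda,\mu,s_1,s_2)$ is invertible. To see this, take a solution over the dual numbers with $\rho=\sigma=0$. Write $Z_1(P_j)=\varphi_j\omega$, where $\varphi_j$ is even and vanishes at $O$. Then
\[
\eta'=(\varphi_1-2\mu\varphi_2)\,\omega-d(s_1\varphi_1-2\mu_0s_2\varphi_2).
\]
The two summands have opposite parity, so each vanishes to order $4$ at $O$. The function $s_1\varphi_1-2\mu_0s_2\varphi_2$ then has a zero of order at least $5$ but degree at most $4$, whence $s_1=s_2=0$. So $\eta'$ is a unit multiple of $\eta_\lambda$, and the fourth equation reads $T(\lambda)=0$. As the root is simple, $\lambda=\lambda_0$, and then $\mu=\mu_0$.

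The equations therefore determine $\lambda,\mu,s_1,s_2\in k[[\rho,\sigma]]$. Modulo $(\rho^2,\rho\sigma)$, formula \eqref{eq-eta} reads $\eta'\equiv Z_1(R_1\oplus\rho)-2\mu Z_1(R_2)$. By uniqueness, the solution is congruent to $(\lambda_0,\mu_0,-\rho,0)$. Hence $s_1\ominus s_2$ is a unit times $\rho$.

\emph{Step 3: the function.} The sum of $D$ in the group is $[2p](s_1\ominus s_2)\oplus b\,\upsilon$, where $\upsilon$ has constant term $1-2\mu_0\ne0$. By ordinarity, the first summand is a unit times $\rho^p$. So $D$ is principal if $\sigma^2=\rho^{p-1}\upsilon'(\rho,\sigma)$, for a certain unit $\upsilon'$. By Hensel's lemma this has a solution $\sigma\in k[[\rho]]$ of order $m$. We substitute it and embed $k[[\rho]]$ continuously in $K$.

Let $u$ have divisor $D$ and $u(O)=1$. Its reduction is $(x/(x-1))^p$. So $du/u-\eta=\gamma\omega$ with $|\gamma|<1$. Both $du/u$ and $\eta$ satisfy the Cartier equation, so $\gamma^p$ is $\gamma$ times the Hasse invariant, which is a unit. Hence $\gamma=0$ and $du/u=\eta$.

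The form $\eta$ has five simple poles and vanishes to order exactly $4$ at $O$. So it has one more zero $r$, which is simple. On the residue disc of $P_1$, with $z$ centered at $R_1$,
\[
\eta'=\Big(\frac{z+2\rho(1-\sigma)}{z(z-a)(z+a-b)}+\text{an integral power series}\Big)dz .
\]
Thus $|z(r)|=|\rho|>|a|$. For $|a|<|z|<1$ we have $|u|=|z|^{2p}$. Hence $|u(r)|=|\rho|^{2p}$, and every annulus between $u(r)$ and $u(O)$ has a connected preimage of degree $2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-corres}(3)]
The function $u$ of Proposition \ref{prop-five} is tame over $0$ and $\infty$. So it is Kummer at both ends of a large annulus, with degrees $(2p-2,1,1)$ and $(2p-2,2)$. The disjoint union of $y\mapsto y^{2p-2}$ and $y\mapsto1/(y(1-y))$ has the same degrees at the opposite ends, and one simple branch point in between.

Glue these two covers of annuli along both ends. After rescaling the valuation, we obtain a connected cover of a Tate curve of degree $2p$ and type $(5,2,2)$, whose branch points have distinct images in $E$. By Proposition \ref{prop-five} and Lemma \ref{lem-glue} it is not good. The good covers of the same marked curve already have weighted number $N^{\trop}_{2p,\ue}$. Since the weighted number of all its covers is at most $N_{2p,\ue}$, the strict inequality follows.
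\end{proof}

\end{document}
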